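\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Coh}{\operatorname{Coh}}
\newcommand{\D}{\operatorname{D}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\rk}{\operatorname{rk}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bH}{{\mathbb H}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}

\begin{document}
\title{An elementary computation of the stability manifold of $\bP^{1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Okada's theorem that the stability manifold of
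$\bP^{1}$ is biholomorphic to $\bC^{2}$. Schur's lemma lists the stability
conditions, and the argument principle, applied to one explicit integral,
gives global coordinates on them.
\end{abstract}
\maketitle

\section{Introduction}

Following ideas of M. Douglas \cite{DOU}, T. Bridgeland \cite{BRD} attached to
a triangulated category a complex manifold whose points are the locally-finite
stability conditions. One of the first examples to be computed was that of
$\D(\bP^{1})$, the bounded derived category of coherent sheaves on the complex
projective line. The answer is due to S. Okada \cite[Theorem 1.1]{OKA}.

\begin{thm}\label{thm:main}
There is a biholomorphism $\bC^{2}\to\Stab(\D(\bP^{1}))$.
\end{thm}

Okada classifies the stability conditions with the help of the study of
destabilizing triangles in \cite{GKR}. He then identifies the quotient by
$\bC\times\bZ$ with $\bC^{*}$, using the Riemann mapping theorem, its extension
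to the boundary, and reflection. Finally he returns from the quotient by
covering theory and the vanishing of $H^{1}(\bC,\cO)$. Two other approaches are
known. The theorem is a case of \cite[Theorem 6.2]{HKK}, which rests on the
theory of flat surfaces and their Fukaya categories. Closest to this paper,
D. Halpern-Leistner \cite[\S3.1]{HL} builds on Okada's results to parametrize
$\Stab(\D(\bP^{1}))/\bC$ by Bessel functions; see also \cite{HLR}.

Our map is Halpern-Leistner's, and our contribution is a direct proof that it
exists and is bijective. We take no quotient, and use neither the Riemann
mapping theorem nor uniformization. We also need no differential equation or
asymptotic expansion: the two properties of the Bessel function that matter
can be read off from an integral.

The categorical input is the following form of Okada's classification. Let
$\bH$ be the open upper half-plane. For $\tau\in\bH$, slope stability gives a
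stability condition $\sigma_{\tau}$ with heart $\Coh\bP^{1}$ and central charge
$Z_{\tau}=\tau\rk-\deg$. Let $G$ be the union of the $\bC$-orbits of the
$\sigma_{\tau}$. For $k\in\bZ$, let $A_{k}$ be the set of stability conditions
whose stable objects are exactly the shifts of $\cO(k)$ and $\cO(k+1)$, and for
which $\phi(\cO(k+1))\geq\phi(\cO(k))+1$. Whenever $\cO(n)$ is stable, put
\[
 \ell_{n}=\log|Z(\cO(n))|+i\pi\phi(\cO(n)).
\]

\begin{thm}\label{thm:charts}
$\Stab(\D(\bP^{1}))$ is the disjoint union of $G$ and the sets $A_{k}$. Each
$U_{k}=G\cup A_{k}$ is open, and
\[
 (\ell_{k},\ell_{k+1})\colon U_{k}\to\{(a,b)\in\bC^{2}\mid \Im(b-a)>0\}
\]
is a biholomorphism under which $A_{k}$ corresponds to $\Im(b-a)\geq\pi$.
\end{thm}

We prove this by asking which objects can be stable together. This replaces
the analysis of how an object can be destabilized, so nothing from \cite{GKR}
is needed.

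Section \ref{sec:tools} collects the general facts that we quote. Theorem
\ref{thm:charts} is proved in Section \ref{sec:conditions}, and Theorem
\ref{thm:main} in Section \ref{sec:manifold}.

\section{Notation and tools}\label{sec:tools}

\subsection{Sheaves on $\bP^{1}$}
Rank and degree identify the Grothendieck group $\Lambda$ of $\D(\bP^{1})$ with
$\bZ^{2}$. Every object is a direct sum of shifts of indecomposable sheaves,
which are the line bundles and the torsion sheaves $\cO_{dx}$. For $k\in\bZ$
and $d\geq1$ we have the standard exact sequences (cf.\ \cite{BEI})
\begin{gather*}
 0\to\cO(k)^{d-1}\to\cO(k+1)^{d}\to\cO(k+d)\to0,\\
 0\to\cO(k-d)\to\cO(k)^{d+1}\to\cO(k+1)^{d}\to0,\\
 0\to\cO(k)^{d}\to\cO(k+1)^{d}\to\cO_{dx}\to0.
\end{gather*}
So each indecomposable sheaf $E$ lies in an exact triangle
\begin{equation}\label{eq:triangle}
 \cO(k+1)^{p}[j]\to E\to\cO(k)^{q}[j+1].
\end{equation}
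For $E=\cO(n)$ we have $j=0$, $p>0$ if $n>k$, and $j=-1$, $q>0$ if $n\leq k$.

\subsection{Stability conditions}
We use the definitions of \cite{BRD}. A stability condition $\sigma=(Z,\cP)$ is
determined by $Z$ and the heart $\cP((0,1])$ \cite[Proposition 5.3]{BRD}. If one
heart of a bounded $t$-structure contains another, the two are equal. For
$z\in\bC$, the stability condition $z*\sigma$ is obtained by multiplying $Z$ by
$e^{z}$ and adding $\Im z/\pi$ to all phases. This adds $z$ to $\ell_{n}$.

If $\sigma$ is locally-finite, each $\cP(\phi)$ is an abelian category of
finite length, and its simple objects are called \emph{stable}
\cite[Section 5]{BRD}. Thus the stable objects and their phases determine
$\cP$, and their classes generate $\Lambda$. By Schur's lemma, stable objects
$E\not\cong F$ satisfy
\begin{equation}\label{eq:schur}
 \Hom(E,F)\neq0\ \Longrightarrow\ \phi(E)<\phi(F),
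\end{equation}
and the endomorphisms of a stable object form a division ring. In particular,
\emph{every stable object is a shift of some $\cO(n)$ or $\cO_{x}$}.

\subsection{The complex structure}
The largest and smallest Harder--Narasimhan (HN) phases $\phi^{\pm}(E)$ of an
object $E\neq0$ are continuous functions of $\sigma$
\cite[Proposition 8.1]{BRD}. Fix a norm on $\Lambda\otimes\bR$, and suppose that
for some $c>0$
\begin{equation}\label{eq:support}
 |Z(E)|\geq c\,\|E\|\quad\text{for all $\sigma$-semistable $E$.}
\end{equation}
Then $\sigma$ is locally-finite, because the additive function
$\Re(e^{-i\pi\phi}Z)$ has a positive lower bound on the nonzero objects of
$\cP((\phi-\frac14,\phi+\frac14))$. Moreover, by Bridgeland's theorem
\cite[Theorem 1.2 and Section 6]{BRD}, the central charge maps a neighborhood of
$\sigma$ homeomorphically onto an open subset of $\Hom(\Lambda,\bC)$. These
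charts define the complex structure.

Inequality \eqref{eq:support} holds on $G$, where
$Z\colon\Lambda\otimes\bR\to\bC$ is an isomorphism. We will see that it holds
on each $A_{k}$ too.

\section{Stability conditions on $\D(\bP^{1})$}\label{sec:conditions}

\begin{lemma}\label{lem:list}
Every $\sigma\in\Stab(\D(\bP^{1}))$ lies in $G$ or in some $A_{k}$.
\end{lemma}

\begin{proof}
Write $\mu(\cO(n))=n$ and $\mu(\cO_{x})=\infty$. Let $E,F$ be $\sigma$-stable
sheaves with $\mu(E)<\mu(F)$. Such a pair exists because $\Lambda$ has rank
two. We have $\Hom(E,F)\neq0$, and also $\Hom(F,E[1])\neq0$ unless
$(E,F)=(\cO(k),\cO(k+1))$ for some $k$. By \eqref{eq:schur},
\begin{equation}\label{eq:gap}
 \phi(E)<\phi(F)<\phi(E)+1,
\end{equation}
except that the second inequality may fail for consecutive line bundles.

Suppose it fails for $(E,F)=(\cO(k),\cO(k+1))$. A stable sheaf $N$ with
$\mu(N)>k+1$ would give $\phi(F)<\phi(N)<\phi(E)+1$. One with $\mu(N)<k$ would
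give $\phi(F)<\phi(N)+1<\phi(E)+1$. Both contradict the failure, so
$\sigma\in A_{k}$.

Otherwise \eqref{eq:gap} holds for all pairs. Fix one. Then $E$ is a line
bundle, and $[F]=\rk(F)[E]+d[\cO_{x}]$ with $d>0$. By \eqref{eq:gap},
$Z(F)/Z(E)\in\bH$, so $Z(\cO_{x})/Z(E)\in\bH$. After acting by $\bC$ we may
therefore assume that $Z(\cO_{x})=-1$ and $0<\phi(E)<1$. Then $Z=Z_{\tau}$ for
some $\tau\in\bH$. Every stable sheaf has phase in $(-1,2)$ by \eqref{eq:gap},
and central charge in $\bH\cup\{-1\}$, so its phase lies in $(0,1]$. Hence the
stable objects with phase in $(0,1]$ are all sheaves. It follows that
$\cP((0,1])\subset\Coh\bP^{1}$, so the two hearts agree and
$\sigma=\sigma_{\tau}$.
\end{proof}

The last paragraph is modeled on the argument for curves of positive genus
\cite[Section 9]{BRD}, \cite{MAC}. The next lemma is the usual construction
from an exceptional pair, as in \cite{OKA} and \cite{MAC}.

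\begin{lemma}\label{lem:exist}
If $\Im(b-a)\geq\pi$, there is exactly one $\sigma\in A_{k}$ with
$(\ell_{k},\ell_{k+1})=(a,b)$. It satisfies \eqref{eq:support}.
\end{lemma}

\begin{proof}
We are forced to put $Z(\cO(k))=e^{a}$ and $Z(\cO(k+1))=e^{b}$, to give
$\cO(k)[j]$ and $\cO(k+1)[j]$ the phases $j+\Im a/\pi$ and $j+\Im b/\pi$, and
to let $\cP(\phi)$ be generated under extensions by those of these objects that
have phase $\phi$. This proves uniqueness.

The only nonzero morphisms between distinct generators go from $\cO(k)[j]$ to
$\cO(k+1)[j]$, and they raise the phase. So $\Hom(\cP(\phi),\cP(\phi'))=0$ for
$\phi>\phi'$. Since $\Im(b-a)\geq\pi$, the triangle \eqref{eq:triangle} either
is an HN filtration of $E$ or shows that $E$ lies in a single $\cP(\phi)$.
Taking shifts and direct sums gives HN filtrations of all objects, so $(Z,\cP)$
is a stability condition.

An object of $\cP(\phi)$ of class $m[\cO(k)]+n[\cO(k+1)]$ has
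$|Z|=|me^{a}|+|ne^{b}|$, which gives \eqref{eq:support}. Finally, a simple
object of $\cP(\phi)$ must be a generator, and both line bundles occur because
the stable classes generate $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:charts}]
The sets $G$ and $A_{k}$ cover by Lemma \ref{lem:list}. They are disjoint, since
they have different stable line bundles: on $G$ all line bundles are stable. At
$z*\sigma_{\tau}$ we have, with $\Log$ the principal branch,
\begin{equation}\label{eq:tau}
 \ell_{k}=z+\Log(\tau-k),\qquad
 \ell_{k\pm1}-\ell_{k}=\Log\Bigl(1\mp\frac{1}{\tau-k}\Bigr).
\end{equation}
As $\tau\mapsto1-1/(\tau-k)$ is an automorphism of $\bH$, the pair
$(\ell_{k},\ell_{k+1})$ maps $G$ bijectively onto $\{0<\Im(b-a)<\pi\}$. By Lemma
\ref{lem:exist}, it maps $A_{k}$ bijectively onto $\{\Im(b-a)\geq\pi\}$.

The set $U_{k}$ is cut out by the open condition
$\phi^{+}(\cO(k))<\phi^{-}(\cO(k+1))$. Indeed, this condition holds on $U_{k}$.
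It fails on $A_{m}$ for $m\neq k$, because there the triangles
\eqref{eq:triangle}, with $m$ in place of $k$, show that $\cO(k)$ and $\cO(k+1)$
have the same $\phi^{+}$ if $m<k$ and the same $\phi^{-}$ if $m>k$.

On $U_{k}$, the functions $\ell_{k}$ and $\ell_{k+1}$ are continuous logarithms
of the local coordinates $Z(\cO(k))$ and $Z(\cO(k+1))$. So the bijection
$(\ell_{k},\ell_{k+1})$ is a biholomorphism.
\end{proof}

\section{The stability manifold}\label{sec:manifold}

\subsection{An integral}
The function $L$ constructed below is $\log K_{0}(e^{t})$, where $K_{0}$ is the
modified Bessel function. Both the integral and the formula in (b) are
classical, but we do not need to quote them.

\begin{lemma}\label{lem:L}
There are a continuous function $L$ on the strip $|\Im t|\leq\pi$, holomorphic
in the interior, and an increasing homeomorphism $\rho\colon\bR\to(0,\infty)$,
such that:
\begin{itemize}
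\item[(a)] $\Im L(t)$ has the same sign as $-\Im t$;
\item[(b)] $L(t\mp\pi i)-L(t)=\Log(1\pm i\rho(t))$ for $t\in\bR$.
\end{itemize}
\end{lemma}

\begin{proof}
For $t=\log r+i\theta$ with $r>0$ and $|\theta|\leq\pi$, put
\[
 J(t)=\int_{0}^{\infty}\frac{e^{-v}\,dv}{\sqrt{v(v+2e^{t})}}
     =\int_{0}^{\infty}\frac{e^{-rv}\,dv}{\sqrt{v(v+2e^{i\theta})}},
\]
where the square roots have argument between $0$ and $\theta/2$. The first
integral is holomorphic for $|\theta|<\pi$. The second is continuous for
$|\theta|\leq\pi$ by dominated convergence, as $|v+2e^{i\theta}|\geq|v-2|$. Its
integrand has argument between $0$ and $-\theta/2$. The real part of the
integrand is positive for $v>2$, and its imaginary part is nonzero for $v<2$
when $\theta\neq0$. Hence $\Re J>0$, and $\Im J$ has the sign of $-\theta$. So
\[
 L(t)=-e^{t}+\Log J(t)
\]
is well defined and satisfies (a).

For real $t=\log r$, let
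\[
 K=\int_{1}^{\infty}\frac{e^{-ru}\,du}{\sqrt{u^{2}-1}},\qquad
 I=\int_{-1}^{1}\frac{e^{-ru}\,du}{\sqrt{1-u^{2}}}
  =\int_{-1}^{1}\frac{\cosh(ru)\,du}{\sqrt{1-u^{2}}}.
\]
The substitution $u=v+1$ gives $e^{-r}J(t)=K$. The substitution $u=v-1$ gives
$e^{r}J(t\mp\pi i)=K\pm iI$, the second term coming from $0<v<2$. This is (b)
with $\rho=I/K$. As $r$ runs from $0$ to $\infty$, $K$ decreases from $\infty$
to $0$ and $I$ increases from $\pi$ to $\infty$. So $\rho$ is an increasing
homeomorphism.
\end{proof}

On the strip $0\leq\Im t\leq\pi$, define
\[
 w(t)=L(t-\pi i)-L(t).
\]
By (a), $\Im w>0$ on the whole closed strip. The region in the next lemma is
the interior of Okada's fundamental domain \cite[Section 4]{OKA}.

\begin{lemma}\label{lem:w}
The function $w$ maps the open strip $0<\Im t<\pi$ bijectively onto
$\Omega=\{\xi+i\eta\mid\eta>\arccos e^{-|\xi|}\}$.
\end{lemma}

\begin{proof}
For real $t$, (b) gives
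\[
 w(t)=\Log(1+i\rho(t)),\qquad w(t+\pi i)=-\Log(1-i\rho(t)).
\]
So $w$ maps the two edges of the strip bijectively onto the halves $\xi>0$ and
$\xi<0$ of the graph $\partial\Omega$. Along both edges, $w$ tends to $0$ on the
left and to $\infty$ on the right.

By the Phragm\'en--Lindel\"of principle, a bounded continuous function on a
closed half-strip, holomorphic inside and with the same limit along both edges,
tends to that limit uniformly (\cite[\S5.6]{TIT}, where it is stated for a
sector). Thus the bounded function $f=1/(w+i)$ extends continuously to the
closed disk obtained by adding the two ends to the strip. It maps the boundary
circle homeomorphically onto the Jordan curve that encloses
$\Omega'=\{1/(\zeta+i)\mid\zeta\in\Omega\}$. By the argument principle, on the
open strip $f$ takes each value in $\Omega'$ exactly once, and no value outside
the closure of $\Omega'$. Being an open map, it takes no value on
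$\partial\Omega'$ there either.
\end{proof}

\subsection{Global coordinates}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $(s,t)\in\bC^{2}$ with $k\pi\leq\Im t\leq(k+1)\pi$. Define $\Phi(s,t)$ to be
the point of $U_{k}$ with
\begin{equation}\label{eq:Phi}
 \ell_{n}=s+L(t-n\pi i)\qquad(n=k,\ k+1).
\end{equation}
It exists by Theorem \ref{thm:charts}, since
$\ell_{k+1}-\ell_{k}=w(t-k\pi i)\in\bH$.

When $t=t_{0}+k\pi i$ with $t_{0}\in\bR$, we have given two definitions, one in
$U_{k}$ and one in $U_{k-1}$. By Lemma \ref{lem:L}(b), they prescribe
\[
 \ell_{k}=s+L(t_{0}),\qquad \ell_{k\pm1}-\ell_{k}=\Log(1\pm i\rho(t_{0})),
\]
with the upper and lower sign respectively. By \eqref{eq:tau}, both describe
the point $z*\sigma_{\tau}$ with
\begin{equation}\label{eq:seam}
 \tau=k+i/\rho(t_{0}),\qquad z=s+L(t_{0})-\Log(\tau-k).
\end{equation}
Hence $\Phi\colon\bC^{2}\to\Stab(\D(\bP^{1}))$ is well defined and continuous.
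Its central charge is $e^{s}$ times a continuous function of $t$ that is
holomorphic off the lines $\Im t\in\pi\bZ$. By Morera's theorem, $\Phi$ is
holomorphic.

By Theorem \ref{thm:charts}, $\Stab(\D(\bP^{1}))$ is the disjoint union, over
$k\in\bZ$, of the sets
\[
 B_{k}=\{z*\sigma_{\tau}\mid\Re\tau=k\},\qquad
 C_{k}=A_{k}\cup\{z*\sigma_{\tau}\mid k<\Re\tau<k+1\}.
\]
By \eqref{eq:seam}, $\Phi$ maps $\{\Im t=k\pi\}$ bijectively onto $B_{k}$. To
treat $C_{k}$, write $\zeta=\xi+i\eta=\ell_{k+1}-\ell_{k}$ on $U_{k}$. On $G$,
where $0<\eta<\pi$, formula \eqref{eq:tau} gives
\[
 e^{\zeta}=1-\frac{1}{\tau-k},\qquad e^{-\zeta}=1+\frac{1}{\tau-k-1}.
\]
So $k<\Re\tau<k+1$ if and only if both numbers have real part less than $1$,
that is, $\cos\eta<e^{-|\xi|}$. Since $A_{k}$ is given by $\eta\geq\pi$, we
obtain $C_{k}=\{\sigma\in U_{k}\mid\zeta\in\Omega\}$. By \eqref{eq:Phi} and Lemma
\ref{lem:w}, $\Phi$ maps $\{k\pi<\Im t<(k+1)\pi\}$ bijectively onto $C_{k}$:
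the value of $\zeta$ determines $t$, and then $\ell_{k}$ determines $s$.

Thus $\Phi$ is a holomorphic bijection between complex manifolds of dimension
two, and so it is a biholomorphism.
\end{proof}

\begin{rmk}
By \eqref{eq:Phi}, the group $\bC$ acts by translation in $s$, and tensoring
with $\cO(1)$ acts by $t\mapsto t+\pi i$. So $e^{2t}$ identifies the quotient by
$\bC\times\bZ$ with $\bC^{*}$. This statement, from which \cite{OKA} deduces
Theorem \ref{thm:main}, is here a consequence of the proof.
\end{rmk}

\end{document}
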